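# A short proof of well-posedness and stability for the thin-film equation with gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gnann and Ibrahim proved that the thin-film equation with gravity is globally well posed near its self-similar solution, and that perturbations decay like $t^{-1/5}$ in weighted Sobolev norms of every order. We give a short, self-contained proof of both results, with the same spaces, uniqueness class, time weights and rate. The proof diagonalizes the norms in two bases. Orthogonal polynomials show that the spaces are algebras, which handles the nonlinearity. Eigenfunctions reduce the linear evolution to a scalar ODE. The argument also gives the sharp rate $t^{-1}$ modulo translation.

## 1. Introduction

### The problem

Consider
$$h_t+(hh_{yyy})_y-(h^3h_y)_y=0\ \text{ in }\{h>0\},\qquad h_y=0\ \text{ on }\partial\{h>0\}.$$
Let $I=(-\ell,\ell)$ and $\rho=\ell^2-x^2$. A *self-similar profile* is an even function $U\in C^\infty(\bar I)$, positive in $I$, with
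$$U'''=U^2U'+\tfrac x5,\qquad U(\pm\ell)=U'(\pm\ell)=0. \tag{1}$$
Such profiles exist by Beretta [1]. We fix one.

We use the mass-Lagrangian formulation of Gnann and Ibrahim [7]. Put $s=\log(1+t)$. The particle labelled $x\in I$ is at $y=e^{s/5}Z(s,x)$, and the film height there is $e^{-s/5}\Theta$, where $\Theta=U/Z_x$. With $\partial_Z=Z_x^{-1}\partial_x$, the equation becomes
$$\partial_sZ-\partial_Z^3\Theta+\Theta^2\partial_Z\Theta+\tfrac15Z=0 .$$
The self-similar solution is $Z=x$. For $V=Z-x$ we obtain
$$\partial_sV+\mathcal LV=N[V],\qquad V(0)=V^0, \tag{2}$$
where primes denote $x$-derivatives and
$$\mathcal LV=U^{-1}(U^2V'')''-U^{-1}(\Phi V')'+\tfrac15V,\qquad \Phi=2U'^2-4UU''+U^4,$$
$$N[V]=\mathcal LV+\partial_Z^3\Theta-\Theta^2\partial_Z\Theta-\tfrac15Z .$$
For integers $k\ge0$, let $\mathcal H^k$ be the completion of $C^\infty(\bar I)$, or equivalently of the polynomials, in the norm
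$$|f|_k^2=\sum_{j=0}^k\int_I\rho^{j+2}(\partial_x^jf)^2\,dx .$$

**Theorem 1** ([7, Theorems 2.1 and 2.2]). *There are $\delta>0$, times $s_k$ $(k\ge2)$ with $s_2=s_3=0$, and times $T_j$ $(j\ge0)$, such that the following holds whenever $V^0\in\mathcal H^6$ and $|V^0|_6\le\delta$.*

*(i) Problem (2) has exactly one solution*
$$V\in H^1(0,\infty;\mathcal H^4)\cap L^2(0,\infty;\mathcal H^8)\cap C([0,\infty);\mathcal H^6).$$

*(ii) For every $k\ge2$, the function $W=V(s_k+\cdot)$ satisfies $s^{(k-2)/2}W\in C([0,\infty);\mathcal H^{2k+2})$ and*
$$\sup_{s>0}s^{k-2}|W|_{2k+2}^2+\int_0^\infty s^{k-2}\big(|\partial_sW|_{2k}^2+|W|_{2k+4}^2\big)\,ds\le C_k|V^0|_6^2 .$$

*(iii) For every $j\ge0$ and $s\ge T_j$,*
$$|V(s)|_j+|\partial_sV(s)|_j\le C_j|V^0|_6\,e^{-s/5}.$$

*The constants and times depend only on $\ell$ and their index.*

The smallness hypothesis of [7, Theorem 2.1] is misprinted as $|V|_0\ll1$. Its proof and [7, Theorem 2.2] use $|V^0|_6\ll1$, as we do.

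### Previous work

Without gravity the profile is explicit, and the linearization is a polynomial in a Gegenbauer operator. In that case Bernoff and Witelski [2] analysed linear stability, and Carrillo and Toscani [4] proved $L^1$ convergence. Gnann [6] and Seis [10] proved well-posedness and stability near the profile. With gravity the profile is not explicit. To my knowledge, the only previous proof of Theorem 1 is that of [7].

From [7] we take the formulation, the spaces, and the observation that (1) makes $\Phi$ positive. We also keep the scheme of a linear estimate followed by a contraction, which for thin films goes back to Giacomelli, Knüpfer and Otto [5]. No lemma of these papers is assumed.

### What is new

Each technical part of the original proof is replaced by a short argument.

| Task | In [7] | Here |
|---|---|---|
| Elliptic theory | Formulas for $\partial_x^k\mathcal L$, interpolation inequalities, inductive weighted estimates (Lemmas 3.1, 3.4, 3.6) | One comparison with a diagonal operator, and the Fredholm alternative |
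| Linear evolution | Resolvent estimates, time discretization, weak limits, a trace estimate (§§3.2–3.3) | The ODE $v'+\lambda v=f$ |
| Nonlinearity | Multi-index expansion and counting of weights (Proposition 4.2) | A four-term formula in a Banach algebra |
| Higher regularity | A separate iteration and an induction on $k$ (§4.2) | The contraction that gives existence |

Beyond elementary analysis, we use only the Fredholm alternative and the spectral theorem for compact self-adjoint operators.

Sections 2–5 prove Theorem 1. Section 6 is an addition. It shows that the rate is $t^{-1}$ once a translation is subtracted, an improvement that was not obtained in [7] (see §2.2 there).

**Conventions.** We write $\partial=\partial_x$. Constants in $\lesssim$ and $\simeq$ depend only on $U$ and the regularity indices.

Dependence on $U$ is the same as dependence on $\ell$. Indeed, by (1) the difference $u$ of two profiles on $I$ solves $u''=gu+c$, with a function $g\ge0$ and a constant $c$ that we may take to be nonnegative. Also $u=u'=0$ at $-\ell$. If $c>0$, then $u$ is strictly increasing, which contradicts $u(\ell)=0$. So $c=0$ and $u\equiv0$.

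## 2. The spaces

Let $p_n$, of degree $n\ge0$, be the orthonormal polynomials of $\mathcal H^0=L^2(\rho^2dx)$. Write $(\cdot,\cdot)_0$ for the inner product of this space, and put $\hat f_n=(f,p_n)_0$. We say that an operator has *order $d$* if it is bounded from $\mathcal H^{k+d}$ to $\mathcal H^k$ for every $k\ge0$. Define
$$A_jf=(-1)^j\rho^{-2}\partial^j(\rho^{j+2}\partial^jf).$$
In particular,
$$A_1=-\rho\partial^2+6x\partial,\qquad A_2=\rho^2\partial^4-16x\rho\,\partial^3+(48x^2-8\rho)\partial^2. \tag{3}$$
Part (a) of the next lemma is familiar from spectral approximation; see for example [8].

**Lemma 2.**

*(a) $\mathcal H^k$ consists of the $f\in\mathcal H^0$ with $\sum_n(1+n)^{2k}\hat f_n^2<\infty$, and this sum is $\simeq|f|_k^2$. The embedding $\mathcal H^{k+1}\subset\mathcal H^k$ is compact, and $1+A_2:\mathcal H^{k+4}\to\mathcal H^k$ is an isomorphism.*

*(b) Multiplication by a function in $C^\infty(\bar I)$ has order $0$. The operators $\rho\partial,\ \partial,\ \rho\partial^2,\ \rho^2\partial^3$ have orders $1,2,2,3$, respectively.*

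*(c) $\|f\|_\infty\lesssim|f|_4$.*

*Proof.* (a) For smooth $f,g$, integration by parts gives
$$(A_jf,g)_0=\int\rho^{j+2}\,\partial^jf\,\partial^jg .$$
So $A_j$ is symmetric. It also maps the polynomials of degree $\le n$ into themselves, for every $n$. Hence $A_jp_n=\mu_{j,n}p_n$, and comparing leading coefficients gives
$$\mu_{j,n}=\prod_{i=0}^{j-1}(n-i)(n+5+i)\ge0,\qquad\mu_{0,n}=1 .$$
For polynomials $f$ we therefore have
$$|f|_k^2=\sum_n\sum_{j\le k}\mu_{j,n}\hat f_n^2\simeq\sum_n(1+n)^{2k}\hat f_n^2 .$$
Taking completions proves the first claim. The other two follow, since $1+\mu_{2,n}\simeq(1+n)^4$. We also see that $A_1$ has order $2$.

(b) The claims for smooth multipliers and for $\rho\partial$ follow from Leibniz' rule. For the latter it reads
$$(\rho f')^{(j)}=\rho f^{(j+1)}-2jxf^{(j)}-j(j-1)f^{(j-1)}.$$
For $\beta\ge0$ and smooth $g$, the identity $\int(x\rho^{\beta+1}g^2)'=0$ reads
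$$2(\beta+1)\ell^2\int\rho^\beta g^2=\int\rho^{\beta+1}g\,\big((2\beta+3)g+2xg'\big).$$
Cauchy–Schwarz then gives Hardy's inequality
$$\int\rho^\beta g^2\lesssim\int\rho^{\beta+2}(g^2+g'^2). \tag{4}$$
Taking $g=f^{(j+1)}$ and $\beta=j+2$ for $j\le k$ shows that $|f'|_k\lesssim|f|_{k+2}$. Finally,
$$\rho\partial^2=6x\partial-A_1,\qquad \rho^2\partial^3=(\rho\partial+2x)\,\rho\partial^2 .$$

(c) By (4) with $\beta=0$, we have $\|g\|_{L^2}\lesssim|g|_0+|g'|_0\lesssim|g|_2$. Hence $\|f\|_\infty\lesssim\|f\|_{L^2}+\|f'\|_{L^2}\lesssim|f|_4$. ∎

Next comes a product estimate of Moser type. We use the classical device of multiplying best approximations, so that no product is ever differentiated.

**Lemma 3.** *For $k\ge4$ and $f,g\in\mathcal H^k$, we have $fg\in\mathcal H^k$ and*
$$|fg|_k\lesssim|f|_4|g|_k+|f|_k|g|_4 .$$

*Proof.* Let $\Pi_nf=\sum_{i<n}\hat f_ip_i$. Then $E_n(f)=|f-\Pi_nf|_0$ is the distance in $\mathcal H^0$ from $f$ to the polynomials of degree $<n$. Since $E_n(f)^2=\sum_{i\ge n}\hat f_i^2$, Lemma 2(a) and an exchange of sums give
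$$|f|_k^2\simeq\sum_{n\ge0}(1+n)^{2k-1}E_n(f)^2. \tag{5}$$
The polynomial $\Pi_nf\,\Pi_ng$ has degree $<2n$, and
$$fg-\Pi_nf\,\Pi_ng=(f-\Pi_nf)\,g+\Pi_nf\,(g-\Pi_ng).$$
By Lemma 2(a,c), $\|g\|_\infty\lesssim|g|_4$ and $\|\Pi_nf\|_\infty\lesssim|\Pi_nf|_4\lesssim|f|_4$, uniformly in $n$. Therefore
$$E_{2n+1}(fg)\le E_{2n}(fg)\lesssim|g|_4E_n(f)+|f|_4E_n(g).$$
Insert this into (5) for $fg$. ∎

## 3. The linearized operator

We have $U''(\ell)\ge0$. If $U''(\ell)$ were zero, then $U'''(\ell)=\ell/5>0$ would make $U$ negative just to the left of $\ell$. So $U''(\pm\ell)>0$, and Taylor's formula gives
$$U=a\rho^2,\qquad U'=b\rho,\qquad a,b\in C^\infty(\bar I),\qquad a>0\text{ on }\bar I .$$
By (1), $\Phi'=-\frac45xU$ and $\Phi(\pm\ell)=0$. Thus
$$\Phi(x)=\tfrac45\int_{|x|}^\ell\xi\,U(\xi)\,d\xi\simeq\rho^3, \tag{6}$$
and expanding the definition of $\mathcal L$ gives
$$\mathcal L=M+\tfrac45x\partial+\tfrac15,\qquad M=U\partial^4+4U'\partial^3+(6U''-U^3)\partial^2. \tag{7}$$
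Let $(f,g)_U=\int Ufg$. This is an equivalent inner product on $\mathcal H^0$.

**Lemma 4.** *The operator $\mathcal L$ has order $4$. It has eigenfunctions $e_n\in\bigcap_k\mathcal H^k$, with eigenvalues $\lambda_n\ge\frac15$, that form an orthonormal basis of $\mathcal H^0$ for $(\cdot,\cdot)_U$. With $f_n=(f,e_n)_U$, we have for all $j\ge0$*
$$|f|_{2j}^2\simeq\sum_n\lambda_n^jf_n^2, \tag{8}$$
*and $\mathcal H^{2j}$ consists of the $f\in\mathcal H^0$ for which this sum is finite.*

*Proof.* Substitute $U=a\rho^2$ into (7) and compare with (3). For some $c\in C^\infty(\bar I)$,
$$\mathcal L=a(1+A_2)+R,\qquad R=4a'\rho^2\partial^3+c\rho\partial^2+\tfrac45x\partial+\tfrac15-a .$$
By Lemma 2, $a(1+A_2):\mathcal H^{k+4}\to\mathcal H^k$ is an isomorphism. The operator $R$ has order $3$, so it is compact between these spaces.

Integration by parts and density give, for $f,g\in\mathcal H^4$,
$$(\mathcal Lf,g)_U=\int\big(U^2f''g''+\Phi f'g'+\tfrac15Ufg\big). \tag{9}$$
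Hence $\mathcal L$ is symmetric and $\mathcal L\ge\frac15$. In particular it is injective. By the Fredholm alternative, $\mathcal L:\mathcal H^{k+4}\to\mathcal H^k$ is an isomorphism for every $k$. Its inverse is compact and self-adjoint on $\mathcal H^0$, so the spectral theorem provides the eigenbasis. Iterating $e_n=\lambda_n\mathcal L^{-1}e_n$ shows that $e_n$ lies in every $\mathcal H^k$.

Let $\Lambda_j$ be the Hilbert space defined by the sum in (8). Clearly $\mathcal H^0=\Lambda_0$. The operator $\mathcal L^{-1}$ maps $\mathcal H^{2j}$ isomorphically onto $\mathcal H^{2j+4}$, and $\Lambda_j$ onto $\Lambda_{j+2}$. So the claim for $j$ implies the claim for $j+2$, and only $j=1$ remains. By (6) and (9),
$$\sum_n\lambda_nf_n^2=(\mathcal Lf,f)_U\simeq|f|_2^2\qquad\text{for }f\in\mathcal H^4=\Lambda_2 .$$
This space is dense in both $\mathcal H^2$ and $\Lambda_1$, which settles $j=1$. ∎

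## 4. The nonlinear and linear estimates

Fix an integer $m\ge0$; it will be $k-2$ in Theorem 1(ii). We build the time weight into the norm by setting
$$\|f\|_{r,s}=|f|_r+s^{m/2}|f|_{r+2m}\qquad(s>0).$$
The definition of order, Lemma 3 and Lemma 4 give the following, **uniformly in $s$**:
$$\|Bf\|_{r,s}\lesssim\|f\|_{r+d,s}\quad\text{if $B$ has order $d$},\qquad\quad \|fg\|_{4,s}\lesssim\|f\|_{4,s}\|g\|_{4,s}, \tag{10}$$
$$\|f\|_{2j,s}^2\simeq\sum_n\lambda_n^j(1+\lambda_ns)^mf_n^2. \tag{11}$$

**Lemma 5.** *We have $N[0]=0$, and there is $\eta_m>0$ with the following property. If $s>0$ and $V,W\in\mathcal H^{8+2m}$ satisfy $\|V\|_{6,s},\|W\|_{6,s}\le\eta_m$, then $\|V'\|_\infty\le\frac12$ and, uniformly in $s$,*
$$\|N[V]-N[W]\|_{4,s}\lesssim\|V\|_{6,s}\|V-W\|_{8,s}+\|V-W\|_{6,s}\|W\|_{8,s}.$$

*Proof.* The bound on $V'$ follows from Lemma 2(b,c). Put $w=(1+V')^{-1}$. Then $\Theta=wU$, $\partial_Z=w\partial$ and $w'=-w^2V''$. Differentiating three times,
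$$\begin{aligned}
\partial_Z\Theta&=w^2U'-w^3UV'',\\
\partial_Z^2\Theta&=w^3U''-w^4(3U'V''+UV''')+3w^5U(V'')^2,\\
\partial_Z^3\Theta&=w^4U'''-w^5(6U''V''+4U'V'''+UV'''')\\
&\qquad+w^6\big(15U'(V'')^2+10UV''V'''\big)-15w^7U(V'')^3 .
\end{aligned}$$
Set $q=\rho V''$. Using (1), (7) and $w-1=-wV'$, we obtain
$$\begin{aligned}
N[V]={}&(1-w^5)\,MV+10aw^6q\;\rho V'''+15(bw^6q-aw^7q^2)\,V''\\
&+\tfrac x5(4-w-w^2-w^3-w^4)\,V' .
\end{aligned}$$
This has the form $N[V]=\sum_{i=1}^4P_i[V]\,B_iV$. The operators $B_i$ are $M$, $(\rho\partial^2)\partial$, $\partial^2$ and $\partial$, and all have order $4$. Each $P_i[V]$ is a polynomial in $w-1$ and $q$, with coefficients in $C^\infty(\bar I)$ and no constant term.

By (10), a fixed multiple $\|\cdot\|$ of $\|\cdot\|_{4,s}$ is a Banach algebra norm on $\mathcal H^{4+2m}$, and
$$\|V'\|+\|q\|\lesssim\|V\|_{6,s}.$$
On the ball $\|f\|\le\frac12$, the map $f\mapsto\sum_{j\ge1}(-f)^j$ is Lipschitz with constant $\sum_{j\ge1} j2^{1-j}=4$. It sends $V'$ to $w-1$. So for small $\eta_m$, (10) gives
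$$\|P_i[V]-P_i[W]\|_{4,s}\lesssim\|V-W\|_{6,s},\qquad P_i[0]=0 .$$
Now apply (10) to
$$N[V]-N[W]=\sum_i P_i[V]\,B_i(V-W)+\sum_i\big(P_i[V]-P_i[W]\big)B_iW .\qquad∎$$

For $0<T\le\infty$ define
$$\|F\|_Y^2=\int_0^T\|F(s)\|_{4,s}^2\,ds,$$
$$\|V\|_X^2=\sup_{0<s<T}\|V(s)\|_{6,s}^2+\int_0^T\big(\|\partial_sV\|_{4,s}^2+\|V\|_{8,s}^2\big)\,ds .$$
Let $Y$ be the space of measurable $F$ with $\|F\|_Y<\infty$. Let $X=X_m(T)$ be the Banach space of all $V\in H^1(0,T;\mathcal H^4)\cap C([0,T);\mathcal H^6)$ with $s^{m/2}V\in C([0,T);\mathcal H^{6+2m})$ and $\|V\|_X<\infty$.

**Lemma 6.** *For $V^0\in\mathcal H^6$ and $F\in Y$, the problem $\partial_sV+\mathcal LV=F$, $V(0)=V^0$ has exactly one solution in $X$. It satisfies*
$$\|V\|_X\le K_m\big(|V^0|_6+\|F\|_Y\big),$$
*with $K_m$ independent of $T$.*

*Proof.* The coefficients of a solution must satisfy $\partial_sV_n+\lambda_nV_n=F_n$, that is,
$$V_n(s)=e^{-\lambda_ns}V_n^0+\int_0^se^{-\lambda_n(s-\sigma)}F_n(\sigma)\,d\sigma .$$
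This proves uniqueness. For existence, define $V_n$ by this formula. Write
$$\lambda=\lambda_n,\qquad\omega(s)=(1+\lambda s)^{m/2},\qquad\kappa(s)=e^{-\lambda s/2}.$$
We have $\omega(s)\le\omega(s-\sigma)\,\omega(\sigma)$ and $\omega(s)e^{-\lambda s}\lesssim\kappa(s)$, uniformly in $\lambda$. Hence
$$\omega|V_n|\lesssim\kappa\,|V_n^0|+\kappa*|\omega F_n| .$$
On $(0,\infty)$ we have $\|\kappa\|_{L^1}=2/\lambda$ and $\|\kappa\|_{L^2}^2=1/\lambda$. Apply Cauchy–Schwarz for the supremum and Young's inequality for the $L^2$ norm, and use the ODE for $\partial_sV_n$. This gives
$$\lambda^3\|\omega V_n\|_{L^\infty}^2+\lambda^4\|\omega V_n\|_{L^2}^2+\lambda^2\|\omega\,\partial_sV_n\|_{L^2}^2\lesssim\lambda^3|V_n^0|^2+\lambda^2\|\omega F_n\|_{L^2}^2 .$$
Each term $V_ne_n$ belongs to $X$. By (11), the squared $X$-norm of any finite sum of these terms is controlled by the sum of the corresponding left sides. By (8) and (11), the right sides sum to $\lesssim|V^0|_6^2+\|F\|_Y^2$. So $\sum_nV_ne_n$ converges in $X$ to a solution with the stated bound. ∎

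## 5. Proof of Theorem 1

**Existence.** For $V$ in a small ball of $X_m(T)$, let $\mathcal TV$ be the solution from Lemma 6 with data $V^0$ and $F=N[V]$. Lemmas 5 and 6 give
$$\|\mathcal TV-\mathcal TW\|_X\lesssim\big(\|V\|_X+\|W\|_X\big)\|V-W\|_X .$$
So there is $r_m\in(0,\eta_m]$, independent of $T$ and $V^0$, such that $\mathcal T$ is $\frac12$-Lipschitz on the closed ball of radius $r_m$. On that ball,
$$\|\mathcal TV\|_X\le K_m|V^0|_6+\tfrac12\|V\|_X .$$
Put $\delta_m=r_m/(4K_m)$. By the contraction principle, if $|V^0|_6\le\delta_m$, then (2) has a solution with
$$\|V\|_{X_m(\infty)}\le2K_m|V^0|_6\le r_m/2. \tag{12}$$
Set $\delta=\min(\delta_0,\delta_1)$. From now on $|V^0|_6\le\delta$, and $V$ is the solution obtained with $m=0$.

**Uniqueness.** Let $\sigma\ge0$, and let $W$ be any solution on $[\sigma,\infty)$ with the regularity in (i) and with $W(\sigma)=V(\sigma)$. As $T\downarrow0$, the $X_0(T)$-norms of $V(\sigma+\cdot)$ and $W(\sigma+\cdot)$ both tend to $2|V(\sigma)|_6\le r_0/2$. For small $T$, both are therefore fixed points of the same $\frac12$-Lipschitz map, and they coincide.

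By continuity, the same argument applies at any finite endpoint of their interval of coincidence. So $W=V$ on $[\sigma,\infty)$. The case $\sigma=0$ completes (i).

**Higher regularity.** For $k=2,3$, statement (ii) follows from uniqueness and (12) with $m=0,1$. These two cases also give, for all $s>0$,
$$|V(s)|_6\lesssim|V^0|_6,\qquad |V(s)|_6\le|V(s)|_8\le r_1s^{-1/2}.$$
For $k\ge4$, fix any $s_k\ge(r_1/\delta_{k-2})^2$. Then $|V(s_k)|_6\le\delta_{k-2}$, so (12) applies with $m=k-2$ and initial value $V(s_k)$. By uniqueness, the resulting solution is $V(s_k+\cdot)$. Its $X_{k-2}(\infty)$-norm is $\lesssim|V(s_k)|_6\lesssim|V^0|_6$. This proves (ii).

**Decay.** Lemma 5 with $W=0$, $m=k-2$ and parameter $s=1$ gives, for each $k\ge2$,
$$|N[f]|_{2k}\lesssim|f|_{2k+2}|f|_{2k+4}\qquad\text{if }|f|_{2k+2}\le\eta_{k-2}/2. \tag{13}$$
Given $j$, fix $k\ge5$ with $2k-2\ge j$. By (ii),
$$|V(s)|_{2k+2}\lesssim|V^0|_6\,(s-s_k)^{-3/2}\qquad(s\ge s_k+1). \tag{14}$$
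Put
$$\mathcal E=\sum_n\lambda_n^{k+1}V_n^2\simeq|V|_{2k+2}^2,\qquad\mathcal D=\sum_n\lambda_n^{k+2}V_n^2\simeq|V|_{2k+4}^2 .$$
Since $\lambda_n\ge\frac15$, we have $\mathcal D\ge\frac15\mathcal E$.

Multiply $\partial_sV_n+\lambda_nV_n=N[V]_n$ by $\lambda_n^{k+1}V_n$ and sum over $n$. By (ii) and Cauchy–Schwarz, the sums converge in $L^1_{\rm loc}(s_k,\infty)$, so $\mathcal E$ is locally absolutely continuous. By (14), estimate (13) applies for large $s$, and it gives
$$\tfrac12\partial_s\mathcal E+\mathcal D\le C|N[V]|_{2k}\,\mathcal D^{1/2}\le\theta\,\mathcal D,\qquad\theta:=C'|V|_{2k+2}.$$
By (14) we can choose $T_j$, independent of $V^0$, so that this holds on $[T_j,\infty)$ with $\theta\le1$ and $\int_{T_j}^\infty\theta\,ds\le1$. Then $\partial_s\mathcal E\le-\frac25(1-\theta)\mathcal E$, and so
$$\mathcal E(s)\le e^{2/5}\,\mathcal E(T_j)\,e^{-\frac25(s-T_j)}\lesssim|V^0|_6^2\,e^{-2s/5}.$$
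Finally, enlarge $T_j$ so that (13) also applies with $k-1$ in place of $k$. The equation then gives
$$|\partial_sV|_{2k-2}\le|\mathcal LV|_{2k-2}+|N[V]|_{2k-2}\lesssim|V|_{2k+2}.$$
This proves (iii), and completes the proof of Theorem 1. ∎

## 6. The sharp rate modulo translation

Write $\bar f=\int Uf\big/\int U$.

**Theorem 7.** *In Theorem 1, after enlarging $T_j$, the function $\widetilde V=V-\overline{V^0}\,e^{-s/5}$ satisfies*
$$|\widetilde V(s)|_j+|\partial_s\widetilde V(s)|_j\le C_j|V^0|_6\,e^{-s}\qquad(s\ge T_j).$$

*Proof.* Since $\mathcal L1=\frac15$, we may take $e_0$ to be constant. For smooth $f$ we have $(f(x)-f(0))^2\le x\int_0^xf'^2$. Fubini's theorem and (6) then give
$$\int U(f-\bar f)^2\le\int U\,(f-f(0))^2\le\tfrac54\int\Phi f'^2 .$$
This is the variance bound of Chernoff and Cacoullos; see [3, 9]. It extends to $\mathcal H^2$ by density. Taking $f=e_n$ and using (9), we find $\lambda_n\ge\frac45+\frac15=1$ for $n\ge1$.

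Next,
$$U\big(\partial_Z^3\Theta-\Theta^2\partial_Z\Theta\big)=\partial_x\Big(\Theta\,\partial_Z^2\Theta-\tfrac12(\partial_Z\Theta)^2-\tfrac14\Theta^4\Big).$$
For small smooth $V$ the bracket vanishes at $\pm\ell$. Since also $\overline{\mathcal LV}=\frac15\bar V$ and $\bar x=0$, we get $\overline{N[V]}=0$. By density and Lemma 5, this also holds along our solution. Hence $\bar V(s)=\overline{V^0}e^{-s/5}$, and $\widetilde V=V-\bar V$.

The nonlinearity involves only derivatives of $V$, so $\widetilde V$ solves the equation in (2). It obeys the bounds in (ii), and it is orthogonal to $e_0$. The decay argument of Section 5 therefore applies to $\widetilde V$, with $\mathcal D\ge\mathcal E$ in place of $\mathcal D\ge\frac15\mathcal E$. ∎

In the original variables, Lemma 2(b,c) now gives, uniformly in $x$ as $t\to\infty$,
$$y=t^{1/5}x+\overline{V^0}+O(t^{-4/5}),\qquad h(t,y)=t^{-1/5}U(x)\big(1+O(t^{-1})\big).$$
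The relative error for $h$ obtained in [7] was $O(t^{-1/5})$. The exact solutions
$$Z=(1+\tau e^{-s})^{1/5}x+c\,e^{-s/5},$$
with $\tau$ and $c$ small, show that the rates in Theorems 1 and 7 are both optimal.
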